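\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem*{THEO}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem{remarks}[prop]{Remarks}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}_\alpha}
\newcommand{\va}{v_\alpha}
\newcommand{\Dl}{\Delta^\alpha_+}
\newcommand{\Dr}{D^\alpha_-}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title[Intertwining by Cauchy's theorem]{Intertwining two fractional derivatives by Cauchy's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the relation of Patie and Simon which intertwines a left-sided and a right-sided fractional derivative of order $\alpha\in(1,2)$. Fubini's theorem reduces the relation to an equality between two Abel integrals, and this equality is the imaginary part of a single contour integral. Neither stochastic processes nor integral transforms are needed.
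\end{abstract}

\maketitle

\section{Introduction and statement of the result}

Fix $\alpha\in(1,2)$, write $\RR^+=[0,\infty)$, and set $k(u)=u^{1-\alpha}/\Gamma(2-\alpha)$ for $u>0$. This note concerns the two fractional derivatives given at $x>0$ by
$$\Dl f(x)\;=\;\frac{d}{dx}\int_0^x k(x-u)f'(u)\,du\qquad\mbox{and}\qquad \Dr f(x)\;=\;\frac{d^2}{dx^2}\int_x^\infty k(u-x)f(u)\,du.$$
The first is the left-sided Riemann--Liouville derivative of order $\alpha-1$ applied to $f'$, and the second is the right-sided Riemann--Liouville derivative of order $\alpha$. They are linked by the multiplicative kernel
$$\cV f(x)\;=\;\int_0^\infty f(xt)\,\va(t)\,dt,\qquad\mbox{where}\quad \va(t)\;=\;\frac{(-\sin\pi\alpha)\,t^{\alpha-2}(1+t)}{\pi(t^{2\alpha}-2t^\alpha\cos\pi\alpha+1)}\cdot$$
The function $\va$ is a probability density on $(0,\infty)$, see Remark \ref{mass} below. Let $\DD$ be the set of twice continuously differentiable functions $f:\RR^+\to\RR$ such that $f'$ and $f''$ are bounded, $f'(0)=0$, and
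$$\lim_{x\to\infty}x^\gamma\,(|f(x)|+|f''(x)|)\;=\;0\qquad\mbox{for some }\gamma>2-\alpha.$$
We give a new proof of the main result of \cite{PS}.

\begin{THEO}[Patie--Simon]
Let $f\in\DD$. Then $\Dl\cV f$ and $\cV\Dr f$ are well-defined at every $x>0$, and
$$\Dl\cV f\;=\;\cV\Dr f.$$
\end{THEO}

The original proof is probabilistic. It starts from the fact, due to Bernyk, Dalang and Peskir \cite{BDP}, that the two derivatives generate reflected completely asymmetric stable processes. A criterion of Carmona, Petit and Yor for self-similar Markov processes is then combined with Simon's factorization of stable suprema \cite{S}, and a separate argument places $\cV f$ in the domain of the relevant generator. Section 3 of \cite{PS} obtains the generators and the factorization a second time, from recurrent extensions, exponential functionals and Mellin inversion. Related intertwinings were later constructed through Mellin or Fourier multipliers: by Patie and Zhao \cite{PZ} between the Caputo derivative and a Bessel operator, and by Patie and Savov \cite{PSav} and Patie and Sarkar \cite{PSar} for large classes of self-similar semigroups.

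Our proof uses none of these results. Both sides of the relation are integrals of $f''$ against positive kernels, and we show that the two kernels coincide by one application of Cauchy's theorem. In particular there is no moment to compute, no transform to invert and no approximation from a core.

Two ideas come from earlier work. Reading a left-sided and a right-sided Abel integral off the boundary values of one analytic function goes back to Carleman \cite{C}, see also Samko \cite{Sam}. The closest computation is the proof of Th\'eor\`eme 1 in \cite{S}, where $t\va(t)$ appears as the jump of $(z^{\alpha-1}-1)/(z^\alpha-1)$ across the negative axis, and where a zero of the numerator removes the only possible pole. A cancellation of the same kind occurs below. What we add is the identity (\ref{abel}), with its direct proof, and the reduction of the theorem to it. We are not aware of an earlier proof along these lines.

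\section{Proof of the theorem}

Throughout, $C$ denotes a finite constant whose value may change. Set $\omega=e^{\ii\pi\alpha}$, which is not real. For $t>0$ we have
$$t^{2\alpha}-2t^\alpha\cos\pi\alpha+1\;=\;|1-\bar\omega t^\alpha|^2\;>\;0.$$
Hence $0<\va(t)\le C\min(t^{\alpha-2},t^{-\alpha-1})$, and
\begin{equation}
\label{mom}
m(s)\;:=\;\int_0^\infty t^s\va(t)\,dt\;<\;\infty\qquad\mbox{for } 1-\alpha<s<\alpha.
\end{equation}
The exact form of $\va$ enters the proof only through the following identity.

\begin{prop}
\label{key}
For every $y>0$,
\begin{equation}
\label{abel}
\int_y^\infty k(t-y)\,t^\alpha\va(t)\,dt\;=\;\int_0^y k(y-t)\,\va(t)\,dt.
\end{equation}
\end{prop}

\begin{proof}
On the closed upper half-plane, with the arguments of $z$ and $z-y$ taken in $[0,\pi]$, consider
$$\varphi(z)\;=\;\frac{z^{\alpha-2}\,(z-y)^{1-\alpha}\,(1+z)}{1-\bar\omega z^\alpha}\cdot$$
The number $\bar\omega z^\alpha$ has argument $\alpha(\arg z-\pi)\in(-2\pi,0]$, so the denominator vanishes only at $z=-1$. This zero is simple and is cancelled by the factor $1+z$. Thus $\varphi$ is holomorphic in the open half-plane and continuous up to $\RR\setminus\{0,y\}$. It is $O(|z|^{\alpha-2})$ at $0$, $O(|z-y|^{1-\alpha})$ at $y$, and $O(|z|^{-\alpha})$ at infinity. Since $1<\alpha<2$, it is integrable on $\RR$, and its integrals over small half-circles around $0$ and $y$ and over a large half-circle tend to zero. Cauchy's theorem gives
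$$\int_\RR\varphi(t)\,dt\;=\;0.$$

We now take imaginary parts. For $t<0$, the two powers in the numerator have total phase $e^{\ii\pi(\alpha-2)}e^{\ii\pi(1-\alpha)}=-1$ and the denominator is $1-|t|^\alpha$, so $\varphi(t)$ is real. For $0<t<y$ we have $(t-y)^{1-\alpha}=-\bar\omega\,(y-t)^{1-\alpha}$. Finally, for $t>0$,
$$\operatorname{Im}\frac{1}{1-\bar\omega t^\alpha}\;=\;\frac{-t^\alpha\sin\pi\alpha}{|1-\bar\omega t^\alpha|^2}\qquad\mbox{and}\qquad\operatorname{Im}\frac{-\bar\omega}{1-\bar\omega t^\alpha}\;=\;\frac{\sin\pi\alpha}{|1-\bar\omega t^\alpha|^2}\cdot$$
Therefore
$$\frac1\pi\operatorname{Im}\varphi(t)\;=\;\begin{cases}0&\mbox{if } t<0,\\ -(y-t)^{1-\alpha}\,\va(t)&\mbox{if } 0<t<y,\\ (t-y)^{1-\alpha}\,t^\alpha\va(t)&\mbox{if } t>y,\end{cases}$$
and the vanishing of the integral of this function is (\ref{abel}).
\end{proof}

\begin{remark}
\label{mass}
The total mass of $\va$ plays no part in the proof of the theorem, but it can be read off (\ref{abel}), which we rewrite as
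$$\int_0^\infty u^{1-\alpha}(u+y)^\alpha\va(u+y)\,du\;=\;\int_0^1(1-u)^{1-\alpha}\,y^{2-\alpha}\va(yu)\,du.$$
Let $y\to0$. Since $t^\alpha\va(t)\le C/(1+t)$ and $\va(t)\le Ct^{\alpha-2}$, dominated convergence yields
$$m(1)\;=\;\frac{-\sin\pi\alpha}{\pi}\int_0^1(1-u)^{1-\alpha}u^{\alpha-2}\,du\;=\;1.$$
The symmetry $\va(1/t)=t^3\va(t)$ then gives $m(0)=m(1)=1$.
\end{remark}

\medskip

\noindent
{\bf End of the proof.} Let $f\in\DD$. Decreasing $\gamma$ if necessary, we may suppose that $2-\alpha<\gamma<1$. Taylor's formula gives $|f'(x)|\le|f(x)|+|f(x+1)|+\sup_{[x,x+1]}|f''|$, so that
$$|f(x)|+|f'(x)|+|f''(x)|\;\le\;C(1+x)^{-\gamma},\qquad x\ge0.$$
As $k(u)(1+u)^{-\gamma}$ is integrable on $(0,\infty)$, we may differentiate $\int_0^\infty k(u)f(x+u)\,du$ twice under the integral sign, and
\begin{equation}
\label{right}
\Dr f(x)\;=\;\int_0^\infty k(u)f''(x+u)\,du.
\end{equation}
This function is bounded and continuous on $\RR^+$, hence so is $\cV\Dr f$.

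Next, set
$$G(u)\;=\;\int_0^\infty t^2\va(t)f''(ut)\,dt,\qquad u>0.$$
With $|f''|$ in place of $f''$, this integral is at most $C\,m(2-\gamma)\,u^{-\gamma}$, which is integrable near $0$ by (\ref{mom}) and the choice of $\gamma$. Since $m(1)<\infty$ and $f'$ is bounded, $\cV f$ can be differentiated under the integral sign. Using $f'(0)=0$ and Fubini's theorem, we get
\begin{equation}
\label{left}
(\cV f)'(x)\;=\;\int_0^\infty t\,\va(t)f'(xt)\,dt\;=\;\int_0^xG(u)\,du.
\end{equation}

Write $*$ for convolution on $\RR^+$. For every $x>0$,
\begin{align*}
(k*G)(x)\;&=\;\int_0^\infty t^2\va(t)\int_0^xk(x-u)f''(ut)\,du\,dt\\
&=\;x^{2-\alpha}\int_0^\infty f''(xy)\int_y^\infty k(t-y)\,t^\alpha\va(t)\,dt\,dy\\
&=\;x^{2-\alpha}\int_0^\infty f''(xy)\int_0^y k(y-t)\,\va(t)\,dt\,dy\\
&=\;\int_0^\infty\va(t)\int_0^\infty k(u)f''(xt+u)\,du\,dt\;=\;\cV\Dr f(x).
\end{align*}
The second line comes from the substitution $u=xy/t$, the third from Proposition \ref{key}, and the last from the substitution $u=x(y-t)$ and (\ref{right}). The interchanges of integrals are legitimate: all kernels are positive, so the same computation holds for $|f''|$ by Tonelli's theorem, and its last double integral is finite.

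By (\ref{left}) and the associativity and commutativity of convolution, we conclude that
$$\int_0^xk(x-u)(\cV f)'(u)\,du\;=\;\big(k*(1*G)\big)(x)\;=\;\big(1*(k*G)\big)(x)\;=\;\int_0^x\cV\Dr f(u)\,du.$$
The last integrand is continuous. The left-hand side is therefore differentiable in $x$, with derivative $\cV\Dr f(x)$, and this is the assertion of the theorem. \hfill$\Box$

\medskip

\begin{remarks}
(a) The last display shows that the relation also holds at $x=0$, with one-sided derivatives.

\vspace{2mm}

(b) The condition $f'(0)=0$ was used only in (\ref{left}). If it is removed from the definition of $\DD$, then (\ref{left}) becomes $(\cV f)'=f'(0)+1*G$, because $m(1)=1$, and the same proof gives
$$\Dl\cV f(x)\;=\;\cV\Dr f(x)\;+\;\frac{f'(0)\,x^{1-\alpha}}{\Gamma(2-\alpha)},\qquad x>0.$$
So the condition is necessary in the theorem. On the other hand, $G$ is continuous on $(0,\infty)$ and equals $(\cV f)''$ there, so that $k*G$ is the Caputo derivative of $\cV f$ of order $\alpha$. The Caputo form of the relation, noted in \cite{PS} for $f\in\DD$, thus holds with no boundary condition.

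\vspace{2mm}

(c) The link with the multiplier approach is as follows. Integrating (\ref{abel}) against $y^{-s}$, with $2-\alpha<s<1$, and evaluating two beta integrals, one finds
$$\frac{\Gamma(1-s)}{\Gamma(3-\alpha-s)}\,m(2-s)\;=\;\frac{\Gamma(s+\alpha-2)}{\Gamma(s)}\,m(2-\alpha-s).$$
By the reflection formula, this agrees with the closed expression
$$m(s)\;=\;\frac{\sin(\pi/\alpha)\sin(\pi s)}{\alpha\sin(\pi s/\alpha)\sin(\pi(1-s)/\alpha)}$$
given in Section 3.2 of \cite{PS}, which provides an independent check of Proposition \ref{key}.
\end{remarks}

\begin{thebibliography}{9}

\bibitem{BDP}
V.~Bernyk, R.~C.~Dalang and G.~Peskir. Predicting the ultimate supremum of a stable L\'evy process with no negative jumps. {\em Ann. Probab.} {\bf 39}, 2385--2423, 2011.

\bibitem{C}
T.~Carleman. \"Uber die Abelsche Integralgleichung mit konstanten Integrationsgrenzen. {\em Math. Z.} {\bf 15}, 111--120, 1922.

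\bibitem{PSar}
P.~Patie and R.~Sarkar. Weak similarity orbit of (log)-self-similar Markov semigroups on the Euclidean space. arXiv:2301.06656.

\bibitem{PSav}
P.~Patie and M.~Savov. Bernstein-gamma functions and exponential functionals of L\'evy processes. {\em Electron. J. Probab.} {\bf 23}, 2018. arXiv:1604.05960.

\bibitem{PS}
P.~Patie and T.~Simon. Intertwining certain fractional derivatives. {\em Potential Anal.} {\bf 36}, 569--587, 2012. Section numbers refer to arXiv:1008.4713.

\bibitem{PZ}
P.~Patie and Y.~Zhao. Spectral decomposition of fractional operators and a reflected stable semigroup. {\em J. Differential Equations} {\bf 262}, 2017. arXiv:1606.04034.

\bibitem{Sam}
S.~G.~Samko. A generalized Abel equation and fractional integration operators. {\em Differ. Uravn.} {\bf 4} (2), 298--314, 1968.

\bibitem{S}
T.~Simon. Fonctions de Mittag-Leffler et processus de L\'evy stables sans sauts n\'egatifs. {\em Expo. Math.} {\bf 28}, 290--298, 2010. arXiv:0904.2191.

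\end{thebibliography}

\end{document}
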